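\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\Geo}{\mathsf{Geo}}
\newcommand{\DLap}{\mathsf{DLap}}
\newcommand{\Cut}{\textnormal{\textsc{Cut}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakS}{\mathfrak{S}}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Pure Differential Privacy for Sliding Window\\ $L_2$-Heavy Hitters in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
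\maketitle

\begin{abstract}
Statistics about users are often computed from recent activity only. The sliding window model describes this setting by letting the last $W$ updates of a stream define the dataset. Blocki, Lee, Mukherjee, and Zhou gave the first differentially private algorithm for $L_2$-heavy hitters in this model. For threshold $\alpha$ and stream length $m$, it is $(\eps,\delta)$-private, needs $\eps=\Omega\big(\frac{\log m}{\alpha^3\sqrt W}\big)$, and uses $\O{\alpha^{-6}\log^7m}$ bits for constant $\eps$.

We give an algorithm with \emph{pure} differential privacy that uses $\O{\alpha^{-2}\log^2m}$ bits, regardless of $\eps$, and succeeds with high probability for $\eps=\Omega\big(\frac{\log m}{\alpha\sqrt W}\big)$. Both bounds are optimal: the space is necessary even without privacy, and the condition on $\eps$ is necessary even with unlimited space. In the same space we can also release the heavy-hitters of every window after every update. The condition on $\eps$ then loses a factor $\O{\log(2/\alpha)}$, and only a constant factor when $\alpha\ge1/\polylog m$.
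\end{abstract}

\section{Introduction}
A service that publishes its most popular queries faces three constraints. The log is too large to store, only its recent part is of interest, and the published list must not expose any single query. The standard formalization of the last constraint is differential privacy. Two streams are \emph{neighboring} if they have the same length and differ in one update.

\begin{definition}[Differential privacy~\cite{DMNS06}]
A randomized algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr[\mathcal A(\frakS)\in E]\le e^\eps\Pr[\mathcal A(\frakS')\in E]+\delta$ for all neighboring streams $\frakS,\frakS'$ and all sets $E$. When $\delta=0$ the privacy is \emph{pure}, and we call $\mathcal A$ \emph{$\eps$-private}.
\end{definition}

\paragraph{The sliding window model.}
Updates $u_1,u_2,\ldots\in[n]$ arrive one at a time, and $m$ is a known upper bound on their number. We assume $n\le m$, which can be arranged by increasing $m$. When the stream ends, the algorithm receives a window parameter $W$, at most the stream length. Let $f_i$ count the occurrences of $i$ among the last $W$ updates, and let $L_2(f)=\|f\|_2$, so that $L_2(f)\ge\sqrt W$. A list $\calL$ of \emph{$L_2$-heavy hitters} is \emph{correct} if it contains every $i$ with $f_i\ge\alpha L_2(f)$ and no $i$ with $f_i\le\frac\alpha2L_2(f)$.

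Blocki, Lee, Mukherjee, and Zhou~\cite{BLMZ23} showed how to release a correct list with $(\eps,m^{-c})$-differential privacy when $\eps>\frac{1000\log m}{\alpha^3\sqrt W}$. For constant $\eps$, their main theorem uses $\O{\alpha^{-6}\log^7m}$ bits and $\O{\alpha^{-3}\log^4m}$ operations per update, and a variant uses $\O{\alpha^{-4}\log^8m}$ bits. For smaller $\eps$, the space bound in the proof of their main theorem grows as $\eps^{-4}$. The known lower bound is $\Omega(\alpha^{-2}\log^2m)$ bits and makes no use of privacy~\cite{BGL18}. This leaves the question of how much space privacy really costs.

\subsection{Our Contributions}
We show that it costs only a constant factor. This holds for pure privacy and, up to a constant, for every $\eps$ at which the problem can be solved at all.

\begin{theorem}\label{thm:main}
For every constant $c>0$ there is a constant $C$ such that, for all $\alpha\in(0,1)$ and $\eps>0$, some one-pass algorithm has the following properties for every window parameter $W$.
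\begin{enumerate}
\item (Privacy) It is $(\eps,0)$-differentially private.
\item (Heavy-hitters) If $\eps\ge\frac{C\log m}{\alpha\sqrt W}$, it outputs a correct list $\calL$ with probability at least $1-m^{-c}$.
\item (Accuracy) On the same event, each $i\in\calL$ comes with an estimate $\widetilde f_i$ such that $|\widetilde f_i-f_i|\le\frac\alpha4L_2(f)$.
\item (Complexity) It uses $\O{\frac{\log^2m}{\alpha^2}}$ bits and $\O{\frac{\log^2m}{\alpha^{5/2}}}$ operations per update, in the worst case.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from a guarantee with no condition on $\eps$: all frequencies are estimated to within $\alpha L_2(f)+\O{\eps^{-1}\log m}$ (Theorem~\ref{thm:freq}). As with the usual \textsc{CountSketch} decoder, the final query enumerates $[n]$. We have not tried to optimize constants.

Neither the space nor the range of $\eps$ can be improved. The first part of the next theorem is the bound of~\cite{BGL18}, and the second is a standard group privacy argument. We include short proofs to make the parameter ranges explicit.

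\begin{theorem}\label{thm:lower}
Let $\alpha\le\frac12$ and $2W\le n\le m$.
\begin{enumerate}
\item If $\alpha\ge W^{-1/2+\gamma}$ for a constant $\gamma>0$, then any algorithm, private or not, that outputs a correct list with probability $\frac23$ uses $\Omega(\alpha^{-2}\log^2W)$ bits. This is $\Omega(\alpha^{-2}\log^2m)$ for $W=m^{\Omega(1)}$.
\item If $\alpha\sqrt W\ge1$, then any $(\eps,\frac1m)$-differentially private algorithm that outputs a correct list with probability $1-\frac1m$ has $\eps=\Omega\big(\frac{\log m}{\alpha\sqrt W}\big)$.
\end{enumerate}
\end{theorem}

Our method also gives continual release. For this task the algorithm of~\cite{BLMZ23} uses $\O{\frac{\sqrt W\log^4W}{\eps\alpha}}$ bits for one fixed $W$.

\begin{theorem}\label{thm:continual}
For every constant $c>0$ and all $\alpha\in(0,1)$ and $\eps\in(0,1]$, there is an algorithm using $\O{\alpha^{-2}\log^2m}$ bits that outputs estimates $\widetilde f,\widetilde L$ for every window length after every update. The entire output is $\eps$-private. With probability at least $1-m^{-c}$, all the estimates satisfy
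\[\|\widetilde f-f\|_\infty\le\alpha L_2(f)+\O{\frac{\lambda\log m}\eps},\qquad|\widetilde L-L_2(f)|\le\frac{L_2(f)}{10}+\O{\frac{\lambda\log m}\eps},\]
where $\lambda=\O{\log(2/\alpha)}$ in general and $\lambda=\O1$ if $\alpha\ge1/\polylog m$.
\end{theorem}

Correct lists can therefore be released continually when $\eps\ge\frac{C\lambda\log m}{\alpha\sqrt W}$, which is optimal for $\alpha\ge1/\polylog m$. The additive term is also optimal for $\alpha=m^{-\Theta(1)}$ and constant $\eps<1$, by a recent lower bound for continual counting~\cite{BDL26}. We do not determine the best $\lambda$ between these two ranges.

\subsection{Related Work}
\paragraph{Heavy-hitters in sliding windows.}
Exponential and smooth histograms~\cite{DGIM02,BO07} cover the window by one of logarithmically many suffixes of the stream. Braverman, Gelles, and Ostrovsky~\cite{BGO14} and Braverman et al.~\cite{BGL18} developed this approach for $L_2$-heavy hitters. Like~\cite{BLMZ23}, we follow the outline of~\cite{BGL18}: detect candidates on a suffix, then count each candidate separately. Feng, Swartworth, and Woodruff~\cite{FSW25} obtain $\O{\alpha^{-2}\log^2m\,(\log\frac1\alpha+\log\log m)}$ bits without privacy and with constant success probability. They also store rounded sketches, for moment estimation.

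\paragraph{Private streaming algorithms.}
Private $L_1$-heavy hitters were studied for sliding windows in~\cite{Upa19,HQYC21} and for whole streams in~\cite{LT23}. Adding noise to \textsc{CountSketch}~\cite{CCF04} gives private $L_2$ guarantees for a single frequency vector~\cite{PT22,ZQR22}. Epasto et al.~\cite{EMM23} release a \textsc{CountSketch} of every prefix, with additive error of order $\log^{3.5}m$ for fixed $\alpha$ and $\eps$. Their sliding window results concern sums, distinct elements, and moments. The black-box transformations of~\cite{BGMZ23,GTZ26} obtain privacy by running a non-private algorithm at higher accuracy, which increases its space. The latter requires a monotone statistic and so does not cover windows.

\paragraph{Ideas that we build on.}
Cutting a stream into pieces with the sparse vector technique is due to Dwork et al.~\cite{DNRR15}. Epasto et al.~\cite{EMM23} observed, for sums, that noise added to large pieces becomes a relative error. Our freezing rule is a form of the individual charging of Kaplan, Mansour, and Stemmer~\cite{KMS21}; see~\cite{GKK24} for a version with pure privacy. Cohen et al.~\cite{CLN22} charged individual \textsc{CountSketch} buckets to obtain adversarial robustness. Repeatedly hashing into a small universe appears in~\cite{LNNT16}, among other places, and our counters use classical subtractive dithering~\cite{Sch64}.

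\subsection{Overview of Our Techniques}
The error of a sketch can change a great deal between neighboring streams. The algorithm of~\cite{BLMZ23} makes this error small enough to hide under the noise, and then composes over $\alpha^{-2}$ reported items. We never run a sketch at higher accuracy than the output requires. Instead we make the decisions of the data structure private: when to start a suffix, and which items to count.

\paragraph{A private clock.}
We privately cut the stream into segments of norm about $\Delta_0=\Theta(\eps^{-1}\log m)$ and publish a noisy norm sketch of each. A union of $\nu$ segments has norm $\Omega(\sqrt\nu\Delta_0)$, and its noise also grows as $\sqrt\nu$. The noise is therefore a small relative error at all scales, and timestamps for all larger scales are post-processing.

\paragraph{Paying once per bucket.}
On a suffix of norm about $\Delta/\alpha$, we must flag each item before it has occurred more than $\O\Delta$ times. We use randomized tests on \textsc{CountSketch} buckets. When a test succeeds, its buckets are \emph{frozen} and count as heavy from then on. An update touches $\O{\log m}$ buckets, and each of them influences at most one successful test, by $\O{1/\Delta}$. One noisy threshold per bucket pays for all unsuccessful tests. The privacy loss is thus independent of the number of heavy-hitters, and it holds for every choice of hash functions.

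\paragraph{One sketch for all scales.}
Separate sketches for $\log m$ scales would take $\alpha^{-2}\log^3m$ bits. We keep one running sketch and one array of thresholds, and each suffix stores only nine bits per bucket. Noise injected into the running sketch at suitable ticks of the clock prevents an update from influencing later snapshots.

\paragraph{Counters whose error ignores the data.}
For a flagged item we record the time of every $\Delta$-th occurrence, starting from a secret random offset. The resulting error is uniform on $\{0,\ldots,\Delta-1\}$ for every stream. Noise of scale $\O{1/\eps}$ then suffices, however large $\Delta$ is.

\subsection{Paper Organization}
Section~\ref{sec:prelims} collects notation and basic tools. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Continual release is treated in Appendix~\ref{app:continual}.

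\section{Preliminaries}\label{sec:prelims}
We assume that $c\ge1$ and that $m$ exceeds a large constant. Hidden constants depend only on $c$. The stream is fixed in advance. We write $x_+=\max\{x,0\}$, and $\langle x\rangle_M$ for the residue of $x$ modulo $M$ in $[-M/2,M/2)$. Words have $\O{\log m}$ bits. Evaluating a hash function, flipping a biased coin, and drawing a noise variable (truncated or reduced to one word) each count as one operation. Hash functions and stored noise count toward the space.

\begin{fact}\label{fact:tail}
Among $r$ independent events of probability at most $p$ each, at least $\gamma r$ occur with probability at most $2^rp^{\gamma r}$. For $p=\frac1{100}$ and $\gamma=\frac14$, this is at most $e^{-r/4}$.
\end{fact}

\subsection{Differential Privacy}
The distributions $\Geo(\beta)$ on $\{0,1,\ldots\}$ and $\DLap(\beta)$ on $\mathbb Z$ give $x$ probability proportional to $e^{-|x|/\beta}$. If $G\sim\Geo(\beta)$, then $\Pr[G\ge x]=e^{-x/\beta}$ for integers $x\ge0$. If $Z\sim\DLap(\beta)$, then $\mathbb EZ=0$, $\mathbb EZ^2\le2\beta^2$, and $\Pr[|Z|\ge x]\le2e^{-x/\beta}$.

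\begin{fact}[See~\cite{DR14}]\label{fact:dp}
If an integer vector changes by at most $s$ in $L_1$ norm between neighboring streams, then adding independent $\DLap(\beta)$ noise to its coordinates is $s/\beta$-private. If an $\eps_1$-private algorithm is followed by one that is $\eps_2$-private for each fixed output of the first, the pair is $(\eps_1+\eps_2)$-private. Post-processing preserves privacy.
\end{fact}

We use the following form of the sparse vector technique. For an integer $\Delta$, a run of $\Cut(\Delta,\beta)$ draws $U\sim\Geo(\beta)$ and reads integers $y_1,y_2,\ldots\in[0,m]$. It halts at the first $t$ with $(y_t-U)_++G_t\ge\Delta$, where the $G_t\sim\Geo(\beta)$ are fresh. Storing $\min\{U,m\}$ in place of $U$ does not change its behavior.

\begin{lemma}\label{lem:cut}
If each $y_t$ changes by at most $2$ between neighboring streams, then the halting time of $\Cut(\Delta,\beta)$, which may be ``never'', is $6/\beta$-private. If $U$ and all $G_t$ are at most $x$, then $y_t\ge\Delta-x$ at the halting step and $y_t<\Delta+x$ at every other step of the run.
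\end{lemma}
\begin{proof}
Compare the run on $y$ with threshold noise $U$ to the run on $y'$ with threshold noise $U+2$. The shift costs a factor $e^{-2/\beta}$ in probability, and $(y'_t-U-2)_+$ lies between $(y_t-U)_+-4$ and $(y_t-U)_+$. So every non-halting step is at least as likely in the second run, and the halting step loses at most a factor $e^{-4/\beta}$. The second claim is immediate.
\end{proof}

\subsection{Norm Estimation}
Let $f(s,t)$ be the frequency vector of $u_{s+1},\ldots,u_t$, and let $L(s,t)=\|f(s,t)\|_2$ be the \emph{norm} of the interval $(s,t]$. Frequencies are nonnegative, so for $s\le t\le t'$,
\begin{equation}\label{eq:super}
L(s,t)^2+L(t,t')^2\le L(s,t')^2,\qquad L(s,t')\le L(s,t)+L(t,t').
\end{equation}

\begin{fact}[\cite{AMS99}]\label{fact:ams}
Let $q=2\cdot10^6$, and let $A\in\{\pm1\}^{q\times n}$ have independent rows of $4$-wise independent uniform signs. Then $\|Ax\|_2^2/q$ has mean $\|x\|_2^2$ and variance at most $2\|x\|_2^4/q$. Hence $\|Ax\|_2/\sqrt q=(1\pm0.01)\|x\|_2$ with probability at least $0.99$.
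\end{fact}

For $y=(y_1,\ldots,y_R)$ with blocks $y_r\in\mathbb R^q$, let $\est(y)$ be the median of the numbers $\|y_r\|_2/\sqrt q$. Note that $|\est(y)-\est(y')|\le\|y-y'\|_\infty$.

\section{Private Heavy-Hitters in Optimal Space}\label{sec:main}
In this section we prove the following statement and deduce Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:freq}
For all $\alpha\in(0,1)$ and $\eps>0$, there is an $\eps$-private algorithm with the complexity stated in Theorem~\ref{thm:main} that outputs a vector $\widetilde f$ with $\O{\alpha^{-2}}$ nonzero entries and a number $\widetilde L$. With probability at least $1-m^{-c}$,
\[\|\widetilde f-f\|_\infty\le\alpha L_2(f)+\O{\frac{\log m}\eps},\qquad|\widetilde L-L_2(f)|\le\frac{L_2(f)}{10}+\O{\frac{\log m}\eps}.\]
\end{theorem}

We may assume $\eps\ge1/m$, since otherwise the zero output suffices. Let $a$ be the least integer with $4^a\ge600\min\{1/\alpha,m\}$, and set
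\[k=16^a,\qquad R=\lceil C_1\log m\rceil,\qquad b=\left\lceil\frac{C_2\log m}\eps\right\rceil,\qquad\Delta_j=2^{12}\,4^j\,b,\qquad J=\lceil\log_4m\rceil.\]
Here $C_1$ is a sufficiently large constant, and $C_2$ is sufficiently large in terms of $C_1$. Thus $k=\O{\alpha^{-2}}$ and $\Delta_{j+a}=\sqrt k\,\Delta_j$, and both $k$ and $\Delta_{J+a}$ are at most $\poly(m)$.

\subsection{A Private Clock}
The clock declares certain times to be \emph{$j$-ticks}, for $0\le j\le J+a$. Time $0$ is a tick of every level, and every $j$-tick is a $(j-1)$-tick. The $j$-ticks divide the stream into \emph{$j$-segments}, the last of which may be incomplete.

Let $A$ be a stack of $R$ independent matrices $A_1,\ldots,A_R$ as in Fact~\ref{fact:ams}. Algorithm~\ref{alg:clock} maintains a noisy sketch $P$, whose value after step $t$ we call $P(t)$. Fix the constants $H=10^6+1$ and $M=1000Hq$, and put $\rho_j=\Delta_j/128$. Define, coordinatewise,
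\[Q_j(t)=\lfloor P(t)/\rho_j\rfloor\bmod M,\qquad\widehat L_j(s,t)=\rho_j\cdot\est\big(\langle Q_j(t)-Q_j(s)\rangle_M\big).\]
Each snapshot $Q_j(t)$ takes $\O{\log m}$ bits, and $P$ is needed only modulo $M\rho_{J+a}$. So the clock uses $\O{\log^2m}$ bits and $\O{\log^2m}$ operations per update.

\begin{algorithm}[htb]
\caption{The clock}\label{alg:clock}
\begin{algorithmic}[1]
\State $X\gets0$, $P\gets0$; start a run of $\Cut(\Delta_0,b/R)$
\For{each update $u_t$}
\State Add column $u_t$ of $A$ to $X$, and feed $\lfloor\est(X)\rfloor$ to the current run
\If{the run halts}
\State $P\gets P+X+Z$, where $Z$ has fresh independent $\DLap(b)$ entries
\State $X\gets0$; start a new run; declare $t$ a $0$-tick
\For{$j=1,\ldots,J+a$}
\State Let $s$ be the latest $j$-tick
\If{$t$ is a $(j-1)$-tick and $\widehat L_j(s,t)\ge\Delta_j$}
\State Declare $t$ a $j$-tick
\EndIf
\EndFor
\EndIf
\State For each $j$, keep only the last $H$ $j$-ticks $s$ and their snapshots $Q_j(s)$
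\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[The clock is accurate]\label{lem:clock}
With probability at least $1-m^{-c-1}$, the following event $\calE$ holds. For every $j$:
\begin{enumerate}
\item $|\widehat L_j(s,t)-L(s,t)|\le0.02L(s,t)+\rho_j$ for all $0$-ticks $s\le t$ with $L(s,t)\le2H\Delta_j$;
\item every $j$-segment has norm at most $2\Delta_j$, and every complete one has norm at least $\Delta_j/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Facts~\ref{fact:tail} and~\ref{fact:ams}, two things hold except with probability $\O{m^2e^{-R/4}}$. First, for all $s<t$, fewer than $R/4$ blocks violate $\|A_rf(s,t)\|_2/\sqrt q=(1\pm0.01)L(s,t)$. Second, every geometric variable drawn by $\Cut$ is at most $b$. Consider a run started after time $s$. By Lemma~\ref{lem:cut}, halting at $t$ implies $1.01L(s,t)\ge\Delta_0-b$, and not halting implies $0.99L(s,t)<\Delta_0+b+1$. One update raises the norm by at most $1$, so claim~2 holds for $j=0$.

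Condition on $A$ and on the geometric variables. This fixes the $0$-ticks and leaves the vectors $Z$ independent. By~\eqref{eq:super}, two $0$-ticks $s<t$ enclose at most $4L(s,t)^2/\Delta_0^2$ segments. Each coordinate of the noise $P(t)-P(s)-Af(s,t)$ therefore has variance at most $2^{-21}L(s,t)^2$. By Markov's inequality, a block of the noise has norm above $0.01\sqrt q\,L(s,t)$ with probability at most $0.01$. Except with probability $m^2e^{-R/4}$, this happens in fewer than $R/4$ blocks for every pair. Then more than half of the blocks satisfy
\[\|P_r(t)-P_r(s)\|_2/\sqrt q=(1\pm0.02)L(s,t).\]
If $L(s,t)\le2H\Delta_j$, then in these blocks the entries of $\lfloor P(t)/\rho_j\rfloor-\lfloor P(s)/\rho_j\rfloor$ have absolute value at most $262H\sqrt q+1<M/2$. Reduction modulo $M$ loses nothing there, and rounding changes each entry of $P(t)-P(s)$ by at most $\rho_j$. Taking the median gives claim~1.

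We prove claim~2 for $j\ge1$ by induction. Let $s$ be a $j$-tick, and let $t\ge s$ be a $(j-1)$-tick with $L(s,t)\le\frac32\Delta_j$; initially $t=s$. For every $t'$ in the next $(j-1)$-segment, $L(s,t')\le\frac32\Delta_j+2\Delta_{j-1}=2\Delta_j$. If that segment is completed at $t'$, then claim~1 applies to $(s,t')$. If $t'$ becomes a $j$-tick, it gives $L(s,t')\ge\Delta_j/2$. Otherwise it gives $L(s,t')\le\frac32\Delta_j$, and we repeat the argument from $t'$.
\end{proof}

Suppose the stream ends at time $t$, and put $w=t-W$. To estimate the norm of the window, take the least $j$ for which a stored $j$-tick is at most $w$, and let $s$ be the latest such tick. Set $\widetilde L=\widehat L_j(s,t')$, where $t'$ is the last $0$-tick. If there is no such $j$, set $\widetilde L=0$.

\begin{lemma}[The norm is estimated accurately]\label{lem:norm}
On $\calE$, we have $|\widetilde L-L_2(f)|\le\frac1{20}L_2(f)+3\Delta_0$.
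\end{lemma}
\begin{proof}
Since $\Delta_J>2m$, time $0$ is the only $J$-tick, so $j$ exists. The interval $(s,t]$ consists of at most $H$ $j$-segments, so claim~1 of Lemma~\ref{lem:clock} applies to $(s,t')$. We have $L(s,w)\le2\Delta_j$ and $L(t',t)\le2\Delta_0$, and hence $|L(s,t')-L_2(f)|\le2\Delta_j$. The error is thus at most $0.02L_2(f)+3\Delta_j$. If $j\ge1$, then the window contains $H-1$ complete $(j-1)$-segments by minimality. So $L_2(f)\ge1000\Delta_j/8$ by~\eqref{eq:super}, and $3\Delta_j\le0.024L_2(f)$.
\end{proof}

\subsection{The Algorithm}
\paragraph{The shared sketch.}
Set
\[N=2^{10}k^{5/4},\qquad B=2^{11}k,\qquad\ell=\lceil4\ln(128N^2)\rceil,\qquad D=\left\lceil\frac{8(c+5)\log m}{\log k}\right\rceil,\]
so that $D\ell=\O{\log m}$. The sketch $S$ has $D$ \emph{groups}, each with $\ell$ rows of $B$ buckets. For $d\in[D]$ and $r\in[\ell]$, independently draw pairwise independent uniform hash functions
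\[g_d:[n]\to[N],\qquad h_{d,r}:[N]\to[B],\qquad\xi_{d,r}:[n]\to\{\pm1\}.\]
We call $g_d(i)$ the \emph{label} of item $i$ in group $d$. The buckets of a label $\sigma$ are $E_d(\sigma)=\{(d,r,h_{d,r}(\sigma)):r\in[\ell]\}$. Inserting $i$ adds $\xi_{d,r}(i)$ to bucket $(d,r,h_{d,r}(g_d(i)))$ for all $d$ and $r$. Each bucket $\kappa$ also has a threshold $U_\kappa$.

\paragraph{Instances and scans.}
For $0\le j\le J$, an \emph{instance} $(j,s)$ of scale $\Delta=\Delta_j$ starts at each $(j+a)$-tick $s$. Its \emph{lifetime} is $(s,s']$, where $s'$ is the second $(j+a)$-tick after $s$, or the end of the stream if there is none. At its start it stores a snapshot $T_\kappa=\lfloor S_\kappa/\Delta\rfloor\bmod256$ of each bucket. It also keeps its own set of \emph{frozen} buckets, initially empty. Its current \emph{score} for a bucket is
\[\phi_\kappa=\begin{cases}1&\text{if $\kappa$ is frozen,}\\[2pt]
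\min\left\{1,\left(\dfrac{|\langle S_\kappa-\Delta T_\kappa\rangle_{256\Delta}|-U_\kappa}{\Delta}-31\right)_+\right\}&\text{otherwise.}\end{cases}\]
A \emph{scan} visits all pairs $(d,\sigma)\in[D]\times[N]$ in a fixed order. Using a fresh coin, it \emph{selects} the pair with probability
\begin{equation}\label{eq:select}
\min\Big\{1,\ \exp\Big(\sum_{\kappa\in E_d(\sigma)}\phi_\kappa-\frac{3\ell}4\Big)\Big\},
\end{equation}
and in that case immediately freezes all of $E_d(\sigma)$. Item $i$ is \emph{flagged} once $E_d(g_d(i))$ is entirely frozen for at least $D/2$ groups $d$.

\paragraph{Counters.}
An update $u_t$ in the lifetime of an instance is \emph{eligible} if its item was flagged before step $t$. The first $16k\Delta$ eligible updates are \emph{accepted}. When $i$ is first accepted, the instance creates a counter $c_i$ with an independent uniform initial value $V_i\in\{0,\ldots,\Delta-1\}$. Every accepted occurrence of $i$ increments $c_i$, and if the new value is a multiple of $\Delta$, the current time is recorded for $i$. An instance that would need more than $16k$ counters stops counting. It therefore holds at most $16k$ counters and $32k$ recorded times in every execution.

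Algorithm~\ref{alg:main} puts these parts together.

\begin{algorithm}[htb]
\caption{Private frequency estimation in the sliding window model}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets0$; draw each $U_\kappa\sim\Geo(b)$; start the instances $(0,0),\ldots,(J,0)$
\For{each update $u_t$}
\State Pass $u_t$ to the counters of each live instance
\State Pass $u_t$ to the clock and insert it into $S$
\State Each live instance $(j,s)$ performs a scan if $t$ is a $j$-tick
\If{$t$ is an $a$-tick}
\State Add fresh $\DLap(b)$ noise to each $S_\kappa$, and redraw each $U_\kappa\sim\Geo(b)$\label{line:inject}
\EndIf
\For{each $0\le j\le J$ such that $t$ is a $(j+a)$-tick}
\State Start instance $(j,t)$, and keep only the two newest instances of scale $\Delta_j$
\EndFor
\EndFor
\Statex \textbf{Query} with window parameter $W$ at the final time $t$, where $w=t-W$:
\State Among live instances $(j,s)$ with $s\le w$, take the least $j$ and then the latest $s$
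\State Let $F$ be the set of items that it has flagged
\If{there is no such instance, or $|F|>16k$}
\State \Return $\widetilde f=0$ and $\widetilde L$
\EndIf
\For{$i\in F$}
\State If $i$ has no counter, create one with a uniform initial value $V_i$
\State $\widehat f_i\gets c_i-\Delta_j\cdot(\text{number of times $\le w$ recorded for $i$})$
\State $\widetilde f_i\gets\widehat f_i+\DLap(6/\eps)$, clipped to $[0,m]$
\EndFor
\State \Return $\widetilde f$, which is zero outside $F$, and $\widetilde L$
\end{algorithmic}
\end{algorithm}

\subsection{Accuracy}
The clock does not depend on the rest of the algorithm. In this subsection we condition on an execution of the clock in $\calE$. All lifetimes, scan times, and noise injection times are then fixed, and the $D$ groups evolve independently.

Fix an instance $(j,s)$, let $\Delta=\Delta_j$, and let $x$ be the frequency vector of its lifetime. The lifetime consists of at most two $(j+a)$-segments, so
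\begin{equation}\label{eq:life}
\|x\|_2^2\le16k\Delta^2.
\end{equation}
By~\eqref{eq:super}, it contains at most $64k$ scans and at most $64\Delta^2/\Delta_0^2$ $a$-ticks. The noise injected into one bucket during the lifetime thus has variance at most $128b^2\Delta^2/\Delta_0^2\le\Delta^2$.

At a scan time $t$, let $X_\kappa$ be the change in $S_\kappa$ since the snapshot. Then $S_\kappa-\Delta T_\kappa\equiv X_\kappa+\theta_\kappa\pmod{256\Delta}$ for some $0\le\theta_\kappa<\Delta$. Hence
\begin{align}
|X_\kappa|\le30\Delta\text{ and $\kappa$ is not frozen}&\implies\phi_\kappa=0,\label{eq:zero}\\
34\Delta\le|X_\kappa|\le96\Delta\text{ and }U_\kappa\le\Delta&\implies\phi_\kappa=1.\label{eq:one}
\end{align}

\begin{lemma}[Rare items are not flagged]\label{lem:low}
If $x_i\le\Delta$, then the instance flags $i$ with probability at most $m^{-c-5}$.
\end{lemma}
\begin{proof}
Fix a group $d$ and condition on $g_d$. Call a label $\sigma$ \emph{heavy} if $\sum_{i':g_d(i')=\sigma}x_{i'}^2>2\Delta^2$, and \emph{light} otherwise. By~\eqref{eq:life}, at most $8k$ labels are heavy.

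Fix a light label $\sigma$ and a scan time, and let $\kappa$ be the bucket of $\sigma$ in row $r$. Call the row \emph{bad} if $\kappa$ is also a bucket of a heavy label, or if $|X_\kappa|>30\Delta$. By pairwise independence,
\[\mathbb EX_\kappa^2\le2\Delta^2+\|x\|_2^2/B+\Delta^2\le4\Delta^2,\]
where the terms account for the items with label $\sigma$, the other items, and the noise. So the rows are bad independently, each with probability at most $\frac{8k}B+\frac4{900}<\frac1{100}$. Let $\mathcal G$ be the event that every light label has fewer than $\ell/4$ bad rows at every scan. By Fact~\ref{fact:tail}, it fails with probability at most $64kNe^{-\ell/4}$. It does not depend on the selection coins.

Assume $\mathcal G$. As long as only heavy labels have been selected in this group, \eqref{eq:zero} shows that the scores of a light label sum to less than $\ell/4$. A visit then selects it with probability at most $e^{-\ell/2}$. Thus, except with probability $128kNe^{-\ell/4}\le k/N$, the event $\mathcal G$ holds and no light label is ever selected. In that case every light label keeps an unfrozen bucket.

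Over the choice of $g_d$, the other items with the label of $i$ have expected squared mass at most $16k\Delta^2/N$. So the label of $i$ is heavy with probability at most $16k/N$. Altogether, $E_d(g_d(i))$ becomes entirely frozen with probability at most $17k/N\le k^{-1/4}/4$. By Fact~\ref{fact:tail}, this happens in at least $D/2$ groups with probability at most $k^{-D/8}\le m^{-c-5}$.
\end{proof}

\begin{lemma}[Frequent items are flagged early]\label{lem:high}
For each item $i$, with probability at least $1-m^{-c-5}$, at most $66\Delta$ occurrences of $i$ in the lifetime are not eligible.
\end{lemma}
\begin{proof}
A $j$-segment contains at most $2\Delta$ occurrences of $i$. If no scan time $t$ has $f_i(s,t)\ge64\Delta$, then $x_i\le66\Delta$ and we are done. Otherwise let $t$ be the first such time, so that $64\Delta\le f_i(s,t)\le66\Delta$. It suffices to show that $i$ is flagged after the scan at time $t$.

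Fix a group $d$. Except with probability $16k/N$, the other items with the label of $i$ have squared mass at most $\Delta^2$. Condition on such a $g_d$. For the bucket $\kappa$ of $i$ in row $r$, the variable $X_\kappa-\xi_{d,r}(i)f_i(s,t)$ has second moment at most $3\Delta^2$. So the hypothesis of~\eqref{eq:one} fails with probability at most $\frac3{900}+e^{-\Delta/b}<\frac1{100}$, independently across rows. Except with probability $e^{-\ell/4}\le k/N$, the scores sum to at least $3\ell/4$, and the label is selected with certainty. Each group thus fails with probability at most $17k/N$, and we conclude as in Lemma~\ref{lem:low}.
\end{proof}

There are at most $(m+1)(J+1)$ instances and $m$ items. So with probability at least $1-m^{-c-1}$, no instance flags an item with $x_i\le\Delta$, and in no instance does an item have more than $66\Delta$ ineligible occurrences. Call this event $\calE'$. On $\calE'$, by~\eqref{eq:life}, each instance flags at most $16k$ items and has at most $\sum_{i:x_i>\Delta}x_i\le16k\Delta$ eligible updates. In particular, all eligible updates are accepted.

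The following identity holds in every execution with $|F|\le16k$, whether or not $\calE$ and $\calE'$ hold. Flags are never removed, so in such an execution the chosen instance never ran out of counters. Let $y_i^-$ and $y_i$ be its numbers of accepted occurrences of $i$ up to time $w$ and after time $w$. For $i\in F$,
\begin{equation}\label{eq:dither}
\widehat f_i=V_i+y_i^-+y_i-\Delta\left\lfloor\frac{V_i+y_i^-}\Delta\right\rfloor=y_i+\big((V_i+y_i^-)\bmod\Delta\big).
\end{equation}

\begin{lemma}[Frequencies are estimated accurately]\label{lem:acc}
On $\calE$, the query finds an instance, and its scale satisfies $\Delta\le\max\{\Delta_0,8L_2(f)/\sqrt k\}$. With probability at least $1-m^{-c}$, the event $\calE$ holds and $\|\widetilde f-f\|_\infty\le67\Delta+\O{\eps^{-1}\log m}$.
\end{lemma}
\begin{proof}
On $\calE$, instance $(J,0)$ is never discarded. If the query takes $j\ge1$, then the last two $(j+a-1)$-ticks come after $w$. The window then contains a complete $(j+a-1)$-segment, so $L_2(f)\ge\sqrt k\Delta_j/8$.

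On $\calE'$ we have $|F|\le16k$ and $0\le f_i-y_i\le66\Delta$ for all $i$, where $y_i=0$ outside $F$. By~\eqref{eq:dither}, $|\widehat f_i-y_i|<\Delta$ on $F$. Finally, the noise variables of the query are all $\O{\eps^{-1}\log m}$ in absolute value, except with probability $m^{-c-1}$.
\end{proof}

\subsection{Privacy}
We now fix $A$ and all hash functions arbitrarily, and assume no accuracy event. Let $\frakS$ and $\frakS'$ differ at time $t^*$. We analyze three releases in turn. The \emph{clock transcript} lists the $0$-ticks and the increments of $P$. It determines all ticks, all lifetimes, and $\widetilde L$. The \emph{scan transcript} lists the outcome of every coin~\eqref{eq:select} of every instance. It determines the frozen buckets and flagged items at all times. The third release is $\widetilde f$.

\begin{lemma}[Privacy of the clock]\label{lem:priv:clock}
The clock transcript is $(6+2q)R/b$-private.
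\end{lemma}
\begin{proof}
The probability of a transcript is a product over its $0$-segments, and only the factor of the segment containing $t^*$ differs between the streams. In that segment each coordinate of $X$ changes by at most $2$, and hence so does $\lfloor\est(X)\rfloor$. The halting time costs $6R/b$ by Lemma~\ref{lem:cut}. The increment costs $2qR/b$ by Fact~\ref{fact:dp}.
\end{proof}

\begin{lemma}[Privacy of the scans]\label{lem:priv:scan}
For every fixed clock transcript, the scan transcript is $6D\ell/b$-private.
\end{lemma}
\begin{proof}
Let $v$ be the vector added to $S$ by inserting $u'_{t^*}$, minus the vector added by inserting $u_{t^*}$. Then $\|v\|_1\le2D\ell$. Let $I$ be the $a$-segment containing $t^*$. One array $U$ of thresholds is used by all scans in $I$. If $I$ is complete, let $Z$ be the noise injected at its end in line~\ref{line:inject}.

Let $\omega$ be an assignment of all thresholds and all injected noise. Define $\omega'$ by replacing each $U_\kappa$ with $U_\kappa+|v_\kappa|$ and $Z$ (if it exists) with $Z-v$, and changing nothing else. This map is injective, and
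\[\Pr[\omega']\ge e^{-2\|v\|_1/b}\Pr[\omega].\]
Fix a scan transcript $\pi$, and compare its probability under $(\frakS,\omega)$ and under $(\frakS',\omega')$. Each is a product with one factor per coin, and the frozen sets in these factors are dictated by $\pi$.

The two sketches agree before $t^*$ and again after the injection that ends $I$. Snapshots are taken only at time $0$ or just after an injection, so all snapshots agree. Hence all factors outside $I$ agree.

Within $I$, the quantity $|\langle S_\kappa-\Delta T_\kappa\rangle_{256\Delta}|$ changes by at most $|v_\kappa|$, because it is the distance from $S_\kappa$ to a fixed set. The threshold has grown by $|v_\kappa|$. So the scores in an instance of scale $\Delta$ satisfy
\[\phi_\kappa-2|v_\kappa|/\Delta\le\phi'_\kappa\le\phi_\kappa,\qquad\text{with $\phi'_\kappa=\phi_\kappa$ if $\kappa$ is frozen.}\]
Every non-selection is therefore at least as likely under $(\frakS',\omega')$. A selection loses at most a factor $\exp(-\sum_\kappa2|v_\kappa|/\Delta)$, where the sum is over the buckets that it newly freezes. An instance freezes each bucket at most once, so all its selections together lose at most $\exp(-2\|v\|_1/\Delta)$.

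Instances start and end only at $a$-ticks, so at most two of each scale scan during $I$. The total loss in the exponent is at most $\sum_j4\|v\|_1/\Delta_j\le\|v\|_1/b$. Summing over $\omega$,
\[\Pr[\pi\mid\frakS']\ge\sum_\omega\Pr[\omega']\Pr[\pi\mid\frakS',\omega']\ge e^{-3\|v\|_1/b}\Pr[\pi\mid\frakS]\ge e^{-6D\ell/b}\Pr[\pi\mid\frakS].\qedhere\]
\end{proof}

\begin{lemma}[Privacy of the counts]\label{lem:priv:count}
For all fixed clock and scan transcripts, $\widetilde f$ is $\eps/3$-private.
\end{lemma}
\begin{proof}
The transcripts determine the chosen instance, the set $F$, and whether the query returns zero at once. Suppose it does not. The residues in~\eqref{eq:dither} are independent and uniform for every stream. So $\widetilde f$ is distributed as a randomized post-processing of $(y_i+\DLap(6/\eps))_{i\in F}$, and it remains to show that $y$ changes by at most $2$ in $L_1$ norm.

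With the flags fixed, the two sequences of eligible updates differ only at time $t^*$, by a substitution, an insertion, or a deletion. After both are truncated to their first $16k\Delta$ elements, each has at most one (time, item) pair that the other lacks. This gives the bound.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:freq}]
We run Algorithm~\ref{alg:main} and also store the last $K=2^{24}k$ updates. Which of the two answers the query depends only on $W$.

Suppose $W\le K$, which always holds if $\alpha<1/m$. Then $f$ is known exactly. Add $\DLap(4/\eps)$ noise to its $n$ coordinates one at a time, clip to $[0,m]$, and keep the $K$ largest results. If a nonzero coordinate of $f$ is dropped, then a zero coordinate was kept, so the error is at most twice the largest noise. Also release $\widetilde L=(\lfloor10L_2(f)\rfloor+\DLap(30/\eps))/10$, clipped to $[0,m]$. The floor changes by at most $15$ between neighboring streams. The pair is $\eps$-private and has the stated accuracy.

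Suppose $W>K$, so that $\sqrt k\ge600/\alpha$. For large $C_2$, Lemmas~\ref{lem:priv:clock}, \ref{lem:priv:scan}, and~\ref{lem:priv:count} each give a privacy loss of at most $\eps/3$. The clock does not read the scans, and the scans do not read the counters. So Fact~\ref{fact:dp} applies, and the output is $\eps$-private. Since $L_2(f)>2^{12}\sqrt k$, we have
\[\Delta_0\le2^{12}+\O{\eps^{-1}\log m}\le L_2(f)/\sqrt k+\O{\eps^{-1}\log m}.\]
The error bounds now follow from Lemmas~\ref{lem:norm} and~\ref{lem:acc}, as $67\cdot8\le600$.

For the space, note that there are $D\ell B=\O{k\log m}$ buckets. The scores do not change if we store $S_\kappa$ modulo $256\Delta_J$ and truncate $U_\kappa$ at $256\Delta_J$. So the shared arrays take $\O{k\log^2m}$ bits. Each of the $\O{\log m}$ live instances uses nine bits per bucket and $\O k$ words for its counters, which is $\O{k\log m}$ bits. The clock and the hash functions take $\O{\log^2m}$ bits, and the stored updates take $\O{k\log m}$. The total is $\O{\alpha^{-2}\log^2m}$.

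In one step an instance performs at most one scan. This takes $\O{DN\ell}=\O{k^{5/4}\log m}$ operations and dominates all other work. Summing over the instances gives $\O{\alpha^{-5/2}\log^2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:freq} with $\alpha/40$ in place of $\alpha$, and let $\calL$ consist of those $i$ in the support of $\widetilde f$ with $\widetilde f_i\ge\frac34\alpha\widetilde L$. This is post-processing. Since $L_2(f)\ge\sqrt W$, for large $C$ we get $\|\widetilde f-f\|_\infty\le\frac\alpha{20}L_2(f)$ and $|\widetilde L-L_2(f)|\le\frac18L_2(f)$. The cutoff then lies between $0.65\alpha L_2(f)$ and $0.85\alpha L_2(f)$. Items with $f_i\ge\alpha L_2(f)$ have $\widetilde f_i\ge0.95\alpha L_2(f)$, and items with $f_i\le\frac\alpha2L_2(f)$ have $\widetilde f_i\le0.55\alpha L_2(f)$. So $\calL$ is correct.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}
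In this section we prove Theorem~\ref{thm:lower}. Both parts hold even if $W$ is known in advance.

\begin{proof}[Proof of part 1]
Let $K=\lfloor1/(4\alpha^2)\rfloor$, $z=\lceil\alpha\sqrt W\rceil$, and $r=\lfloor\log_2(\alpha\sqrt W)\rfloor=\Omega(\log W)$. Choose $rK$ disjoint pools of $p=\lfloor W/(rK)\rfloor=W^{\Omega(1)}$ items inside $[W]$, and assign $K$ pools to each $j\in[r]$. Let $X_j$ consist of one independent uniform item from each pool of $j$. Block $j$ contains $2^jz$ copies of each item of $X_j$. Feed the blocks $r,r-1,\ldots,1$ to the algorithm. Their total length is at most $K2^{r+1}z\le W$.

For any $j$, we can continue from the resulting memory state by appending distinct items from $[n]\setminus[W]$ until the window begins exactly at block $j$. The stream then has length at most $2W$, and
\[L_2(f)^2\le\tfrac43K4^jz^2+W\le(2^jz/\alpha)^2.\]
So a correct list meets the pools of $j$ exactly in $X_j$. By Fano's inequality, the state has mutual information at least $\frac23K\log_2p-1$ with $X_j$, given the random coins. The $X_j$ are independent, so the state needs at least $r(\frac23K\log_2p-1)=\Omega(\alpha^{-2}\log^2W)$ bits.
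\end{proof}

\begin{proof}[Proof of part 2]
Let $z=\lceil2\alpha\sqrt W\rceil$, so that $z\le3\alpha\sqrt W$ and $z\le\lceil\sqrt W\rceil$. Let $\frakS=(2,3,\ldots,W+1)$, and obtain $\frakS'$ by replacing $z$ updates with item $1$. No correct list for $\frakS$ contains $1$. Every correct list for $\frakS'$ does, because $z^2+W\le z^2/\alpha^2$. Applying the definition of privacy $z$ times gives $1-\frac1m\le e^{z\eps}\cdot\frac{1+z}m$. Hence $z\eps\ge\frac12\ln m-\O1$.
\end{proof}

\begin{thebibliography}{BGMZ23}
\small
\bibitem[AMS99]{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 1999.
\bibitem[BDL26]{BDL26} K.~Bairaktari, M.~E. Dahl, and K.~G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876.
\bibitem[BGL$^+$18]{BGL18} V.~Braverman, E.~Grigorescu, H.~Lang, D.~P. Woodruff, and S.~Zhou. Nearly optimal distinct elements and heavy hitters on sliding windows. arXiv:1805.00212.
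\bibitem[BGMZ23]{BGMZ23} J.~Blocki, E.~Grigorescu, T.~Mukherjee, and S.~Zhou. How to make your approximation algorithm private. arXiv:2210.03831.
\bibitem[BGO14]{BGO14} V.~Braverman, R.~Gelles, and R.~Ostrovsky. How to catch $L_2$-heavy-hitters on sliding windows. \emph{Theor. Comput. Sci.}, 2014.
\bibitem[BLMZ23]{BLMZ23} J.~Blocki, S.~Lee, T.~Mukherjee, and S.~Zhou. Differentially private $L_2$-heavy hitters in the sliding window model. arXiv:2302.11081.
\bibitem[BO07]{BO07} V.~Braverman and R.~Ostrovsky. Smooth histograms for sliding windows. \emph{FOCS}, 2007.
\bibitem[CCF04]{CCF04} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theor. Comput. Sci.}, 2004.
\bibitem[CLN$^+$22]{CLN22} E.~Cohen, X.~Lyu, J.~Nelson, T.~Sarl\'os, M.~Shechner, and U.~Stemmer. On the robustness of CountSketch to adaptive inputs. arXiv:2202.13736.
\bibitem[CSS11]{CSS11} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.}, 2011.
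\bibitem[DGIM02]{DGIM02} M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.}, 2002.
\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem[DNPR10]{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. \emph{STOC}, 2010.
\bibitem[DNRR15]{DNRR15} C.~Dwork, M.~Naor, O.~Reingold, and G.~N. Rothblum. Pure differential privacy for rectangle queries via private partitions. \emph{ASIACRYPT}, 2015.
\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.}, 2014.
\bibitem[EMM$^+$23]{EMM23} A.~Epasto, J.~Mao, A.~Munoz Medina, V.~Mirrokni, S.~Vassilvitskii, and P.~Zhong. Differentially private continual releases of streaming frequency moment estimations. arXiv:2301.05605.
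\bibitem[FSW25]{FSW25} S.~Feng, W.~Swartworth, and D.~P. Woodruff. Tight bounds for heavy-hitters and moment estimation in the sliding window model. arXiv:2504.21175.
\bibitem[GKK$^+$24]{GKK24} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, and A.~Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. arXiv:2405.18534.
\bibitem[GTZ26]{GTZ26} N.~Gogate, K.~Tomashevsky, and S.~Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229.
\bibitem[HQYC21]{HQYC21} Z.~Huang, Y.~Qiu, K.~Yi, and G.~Cormode. Frequency estimation under multiparty differential privacy: One-shot and streaming. arXiv:2104.01808.
\bibitem[KMS21]{KMS21} H.~Kaplan, Y.~Mansour, and U.~Stemmer. The sparse vector technique, revisited. arXiv:2010.00917.
\bibitem[LNNT16]{LNNT16} K.~G. Larsen, J.~Nelson, H.~L. Nguyen, and M.~Thorup. Heavy hitters via cluster-preserving clustering. \emph{FOCS}, 2016.
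\bibitem[LT23]{LT23} C.~J. Lebeda and J.~T\v{e}tek. Better differentially private approximate histograms and heavy hitters using the Misra-Gries sketch. arXiv:2301.02457.
\bibitem[PT22]{PT22} R.~Pagh and M.~Thorup. Improved utility analysis of private CountSketch. arXiv:2205.08397.
\bibitem[Sch64]{Sch64} L.~Schuchman. Dither signals and their effect on quantization noise. \emph{IEEE Trans. Commun. Technol.}, 1964.
\bibitem[Upa19]{Upa19} J.~Upadhyay. Sublinear space private algorithms under the sliding window model. \emph{ICML}, 2019.
\bibitem[ZQR$^+$22]{ZQR22} F.~Zhao, D.~Qiao, R.~Redberg, D.~Agrawal, A.~El Abbadi, and Y.-X. Wang. Differentially private linear sketches: Efficient implementations and applications. arXiv:2205.09873.
\end{thebibliography}

\appendix
\section{Continual Release of \texorpdfstring{$L_2$}{L2}-Heavy Hitters}\label{app:continual}
Lemmas~\ref{lem:priv:clock} and~\ref{lem:priv:scan} already protect the whole history of the clock and the flags. To prove Theorem~\ref{thm:continual}, we only need to replace the counters. We use a private partition followed by a tree mechanism~\cite{DNRR15,DNPR10,CSS11}. This version enumerates $[n]$ after each scan to find the flagged items, so the update time of Theorem~\ref{thm:main} does not carry over.

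We may assume $\eps\ge1/m$ as before. We may also assume $\alpha\ge1/m$, since $L_2(f)/m\le1$. Let $\tau=\max\{2,\lfloor\log m/\log k\rfloor\}$, and let $\lambda$ be the least integer with $\tau^\lambda>32k$. Then $\lambda=\O{\log k}$ and $\tau\lambda=\O{\log m}$, and $\lambda=\O1$ if $k\le\polylog m$. Redefine $b=\lceil C_2\lambda\log m/\eps\rceil$, and put $\beta_j=4^jb/R$.

For each item $i$ that it has flagged, an instance of scale $\Delta=\Delta_j$ does the following.
\begin{enumerate}
\item At every subsequent step, it feeds $\Cut(\Delta,\beta_j)$ the number of eligible occurrences of $i$ since the current run began. When the run halts, these occurrences form a complete \emph{piece}, and a new run begins. The halting time is published.
\item When the $p$-th piece is completed, it considers each $0\le r<\lambda$ such that $\tau^r$ divides $p$. It publishes the total size of the last $\tau^r$ pieces plus $\DLap(\beta_j)$ noise, clipped to $[0,m]$.
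\end{enumerate}
Once the instance has more than $16k$ flagged items or more than $32k$ complete pieces, it stops counting and answers all queries with zero.

The pieces of $i$ completed by time $t$ are partitioned by at most $\tau\lambda$ published sums, according to the base-$\tau$ expansion of their number. Let $\widetilde c_i(t)$ be the total of these sums. For a window $(w,t]$, choose the instance as in Algorithm~\ref{alg:main}, and output $\widetilde f_i=\widetilde c_i(t)-\widetilde c_i(w)$ for flagged $i$ and zero otherwise. The estimate $\widetilde L$ is computed as before.

\begin{proof}[Proof of Theorem~\ref{thm:continual}]
\emph{Accuracy.} The proofs that $\calE$ and $\calE'$ are likely hold for any positive integer $b$, so assume both events. The new runs of $\Cut$ draw $\poly(m)$ geometric variables, and each exceeds $R\beta_j=\Delta/2^{12}$ with probability at most $e^{-R}$. If none does, Lemma~\ref{lem:cut} shows that complete pieces have size at least $\Delta/2$ and that incomplete pieces always have size at most $2\Delta$. An instance has at most $16k\Delta$ eligible updates, so it never stops counting.

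For $Z\sim\DLap(\beta_j)$, the tail bound gives $\mathbb Ee^{|Z|/(2\beta_j)}\le3$. So the absolute values of the noise terms in one $\widetilde c_i(t)$ sum to more than $R\beta_j$ with probability at most $3^{\tau\lambda}e^{-R/2}$. For large $C_1$, we can take a union bound over all instances, items, and times. The error in $\widetilde f_i$ is then at most $66\Delta$ from ineligible updates, $2\Delta$ from incomplete pieces, and $\Delta$ from noise. By the bound on $\Delta$ in Lemma~\ref{lem:acc}, the total is at most $69\Delta\le\alpha L_2(f)+69\Delta_0$, where $\Delta_0=\O{\lambda\eps^{-1}\log m}$. Lemma~\ref{lem:norm} bounds the error of $\widetilde L$ for all windows at all times.

\emph{Privacy.} Fix the clock and scan transcripts. The stopping rule is a function of published values, so we may analyze the counters as if they never stop. Changing one update affects two items, in at most two instances of each scale, by at most one eligible occurrence each. For one such item and instance, only the run containing that update is affected, so the halting times cost $6/\beta_j$. Given these times, the update lies in at most $\lambda$ published sums, which cost $\lambda/\beta_j$. The total is
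\[\sum_j\frac{4(6+\lambda)}{\beta_j}\le\frac{16(6+\lambda)R}{3b}\le\frac\eps3.\]
Together with Lemmas~\ref{lem:priv:clock} and~\ref{lem:priv:scan}, all published data are $\eps$-private, and every output is a function of them.

\emph{Space.} An item with $p$ complete pieces needs $\O{1+p}$ words for its current run, piece sizes, halting times, and at most $2p$ published sums. The counters of an instance thus use $\O k$ words, as before.
\end{proof}

Finally we justify the optimality claim for small $\alpha$. Bairaktari, Dahl, and Larsen~\cite[Theorem~2]{BDL26} show that, for $T^{-1+\Omega(1)}<\eps<1$, every $\eps$-private mechanism for the prefix sums of $T$ bits has expected maximum error $\Omega(\eps^{-1}\log^2T)$ on some input. Suppose an algorithm has the guarantee of Theorem~\ref{thm:continual} with additive term $E$ and $c\ge1$. Run it on $T=\min\{m,\lfloor1/\alpha\rfloor\}$ updates from a universe of size two, take each prefix as a window, and clip the answers to $[0,T]$. Here $\alpha L_2(f)\le1$, so the expected maximum error is at most $E+2$. For $\alpha=m^{-\Theta(1)}$ and constant $\eps<1$, this forces $E=\Omega(\eps^{-1}\log^2m)$, which matches Theorem~\ref{thm:continual}.

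\end{document}
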